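\documentclass[11pt,oneside,reqno]{article}
\usepackage[a4paper,width=16cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nor}{\mathrm{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf\large A SHORT PROOF OF THE EXPONENTIAL AND LAPLACE APPROXIMATIONS
FOR OCCUPATION COUNTS OF BRANCHING RANDOM WALK}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
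Consider the number of sites of $\mathbb{Z}^d$ that hold exactly $j$ particles
in generation $n$ of a critical branching random walk conditioned to survive.
Pek\"oz, R\"ollin and Ross proved two Wasserstein bounds for these counts: an
exponential approximation for $d\geq3$, and a symmetric Laplace approximation
for the fluctuations for $d\geq7$. We give a short proof of both. It is carried
out under the unconditioned law, and rests on a telescoping sum whose terms are
controlled by two moments of the overlap of sibling families. The resulting
rates are faster, and the Laplace approximation needs only $d\geq5$ and a finite
fourth moment of the offspring distribution.
\end{abstract}

\noindent\textbf{Keywords:} Branching random walk; occupation statistics;
Wasserstein distance; Yaglom's theorem; Laplace distribution

\section{Introduction}

By the theorem of \citet{Yaglom1947}, a critical Galton--Watson process that
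survives for $n$ generations has a population of roughly $n$ times an
exponential variable. If the particles also move on a lattice, one can ask how
this population is shared among the sites. In three or more dimensions,
\citet{Lalley2011} found the first order answer, and \citet{PRR2020} supplied a
rate of convergence and, in seven or more dimensions, the second order term.
The planar case behaves differently; see \citet{BCL2026}. The purpose of this
note is to prove the two theorems of \citet{PRR2020} by a simpler route.

The branching random walk (BRW) starts from one particle at the origin of
$\mathbb{Z}^d$. In each generation, every particle is replaced by a number of
children distributed as $X$, where $\E X=1$ and $0<\Var X=\sigma^2<\infty$. Each
child is placed uniformly on the $2d+1$ sites within distance one of its parent,
and all these choices are independent. Write $Z_n$ for the size of generation
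$n$, and $M_n(j)$ for the number of sites holding exactly $j$ of its particles.
Throughout, $Z$ is exponential with \emph{mean} $\sigma^2/2$.\footnote{In the
introduction of \citet{PRR2020} this parameter is called the rate. It has to be
read as the mean, since $\E[Z_n\mid Z_n>0]\sim n\sigma^2/2$.}
For $d\geq3$, \citet[Theorem~5]{Lalley2011} proved that, given $Z_n>0$, the
sequence $n^{-1}(Z_n,M_n(1),M_n(2),\dots)$ converges in distribution to
$(1,\kappa_1,\kappa_2,\dots)Z$ for certain constants $\kappa_j$. We measure
errors by the Wasserstein distance
\[
 \dw\bigl(\law(A),\law(B)\bigr)=\sup_h|\E h(A)-\E h(B)|,
\]
where $h$ ranges over the functions that are $1$-Lipschitz for the $L_1$-norm.
Fix $r\geq1$. The letter $c$ stands for a finite constant that depends only on
$\law(X)$, $d$ and $r$, and whose value may change between appearances.

\begin{theorem}\label{t1}
Let $d\geq3$ and $\E X^3<\infty$. The limits $\kappa_j=\lim_n\E M_n(j)$ exist
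and are positive, and
\[
 \dw\left(\law\Bigl(\frac{Z_n}{n},\frac{M_n(1)}{n},\dots,\frac{M_n(r)}{n}
 \Bigm|Z_n>0\Bigr),\ \law\bigl((1,\kappa_1,\dots,\kappa_r)Z\bigr)\right)
 \leq c\,n^{-\frac{d-2}{2(d-1)}}.
\]
\end{theorem}

For a non-negative definite $r\times r$ matrix $\Sigma$, the symmetric Laplace
distribution $\SL_r(\Sigma)$ is the law of $\sqrt E\,G$, where $E$ is
exponential with mean one and $G\sim\Nor(0,\Sigma)$ is independent of $E$.

\begin{theorem}\label{t2}
Let $d\geq5$ and $\E X^4<\infty$. There is a non-negative definite matrix
$\widetilde\Sigma$ such that
\[
 \dw\left(\law\Bigl(\frac{M_n(1)-\kappa_1Z_n}{\sqrt n},\dots,
 \frac{M_n(r)-\kappa_rZ_n}{\sqrt n}\Bigm|Z_n>0\Bigr),\
 \SL_r(\widetilde\Sigma)\right)\leq c\,n^{-\frac{d-4}{6d-8}}.
\]
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \citet{PRR2020}. The first of
those has the same hypotheses as Theorem~\ref{t1} and the smaller exponent
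$\frac{d-2}{2(d+1)}$. The second assumes $d\geq7$ and
$\E X^{5+\lfloor18/(d-6)\rfloor}<\infty$, and has the exponent
$\frac{2d-9}{6(2d+1)}$, which is smaller than ours because
\[
 6(2d+1)(d-4)-(2d-9)(6d-8)=28d-96>0.
\]
The matrix $\widetilde\Sigma$ is the same as theirs. We do not decide whether it
is invertible, nor what the fluctuations are for $d=3,4$.

Apart from textbook facts, we use one outside result. It concerns only the
population size, and it is also the starting point of \citet{PRR2020}.

\begin{theorem}[{\citealp[Theorem~3.3]{PR2011}}]\label{t3}
If $\E X^3<\infty$, then for $n\geq2$,
\[
 \dw\bigl(\law(Z_n/n\mid Z_n>0),\law(Z)\bigr)\leq c\,\frac{\log n}{n}.
\]
\end{theorem}

As in \citet{Lalley2011} and \citet{PRR2020}, we cut the tree at a generation
$n-k$ and compare the counts with a sum over the independent families that start
there. Following the latter paper, we center the counts of a family by a
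multiple of its size. Two observations then shorten the argument. First, the
vectors we want to compare vanish on extinction, so conditioning on survival
merely divides their Wasserstein distance by $\PP(Z_n>0)$. No construction of
the conditioned tree is needed, and no comparison between different
conditionings. Second, moving the cut by one generation changes the sum by
centered terms that are conditionally independent and small in both $L^1$ and
$L^2$. The triangle inequality now bounds the cost of the cut and also shows
that the covariances converge. This replaces the recursions for second and
fourth moments in \citet{PRR2020}.

Several ingredients have precedents. The first moment bound on collisions and
the convergence of the means go back to \citet[Corollary~20 and
Proposition~21]{Lalley2011}; we include their short proofs. Our telescoping sum
is a form of the truncation of toll functions used for additive functionals of
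trees, as in \citet{Janson2016}, and it is similar in spirit to the
decomposition of the range of a random walk into intersection terms in
\citet{LeGall1986}.

Section~\ref{sec:main} sets up the telescoping sum and proves both theorems.
Section~\ref{sec:clt} contains the standard normal approximation bound for
i.i.d.\ sums that enters the proof of Theorem~\ref{t2}.

\section{Decomposition, moment bounds and proofs}\label{sec:main}

Let $d\geq3$ and $\E X^3<\infty$. Since constants may depend on $r$, we can and
do use the Euclidean norm $|\cdot|$ in the definition of $\dw$ from now on. We
write $\|A\|_s=(\E|A|^s)^{1/s}$, and abbreviate $\dw(\law(A),\law(B))$ to
$\dw(A,B)$.

Let $p_n(x)$ be the $n$-step transition probability, from $0$ to $x$, of the
walk performed by a line of descent. Put $p_n^*=\max_xp_n(x)$ and
$q_n=\PP(Z_n>0)$. The local limit theorem \citep[Chapter~2]{Lawler2010} and
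Kolmogorov's estimate \citep[Chapter~I]{Athreya1972} give
\begin{equation}\label{eq:std}
 p_n^*\leq c(n+1)^{-d/2}\quad(n\geq0),\qquad
 c^{-1}\leq nq_n\leq c\quad(n\geq1).
\end{equation}
We have $\E Z_n=1$ and $\Var Z_n=n\sigma^2$. Conditioning on $Z_n$ gives
$\E Z_{n+1}^3=\E Z_n^3+3\sigma^2\E Z_n^2+\E(X-1)^3$, so $\E Z_n^3\leq cn^2$ for
$n\geq1$. If $A$ and $B$ are integrable random vectors that vanish on
$\{Z_n=0\}$, then that event contributes nothing to $\E h(A)-\E h(B)$, and hence
\begin{equation}\label{eq:cond}
 \dw\bigl(\law(A\mid Z_n>0),\law(B\mid Z_n>0)\bigr)=q_n^{-1}\dw(A,B).
\end{equation}
For such $A$, the Cauchy--Schwarz inequality also gives
\begin{equation}\label{eq:cs}
 \E|A|\leq q_n^{1/2}\|A\|_2\leq cn^{-1/2}\|A\|_2.
\end{equation}

\smallskip\noindent{\bf Splitting at the root.}
Write $M_n=(M_n(1),\dots,M_n(r))$ and $\mu_n=\E M_n$, and let $\cZ_m$ be the set
of particles in generation $m$. For a translation invariant statistic $Y$ of the
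BRW, let $Y^u$ be the same statistic of the BRW formed by the particle $u$ and
its descendants, with $u$ as generation $0$. Given the process up to generation
$m$, the variables $Y^u$, $u\in\cZ_m$, are independent copies of $Y$. For
$n\geq1$, define
\[
 D_n=M_n-\sum_{u\in\cZ_1}M_{n-1}^u .
\]
Let $U^i(x)$ be the number of generation-$n$ particles at $x$ that descend from
the $i$th child of the root. The fields $U^i$ include the step made by that
child, so we may regard them as the first $Z_1$ terms of an i.i.d.\ sequence
independent of $Z_1$, with $\E U^i(x)=p_n(x)$.

\begin{lemma}\label{l1}
We have $\E|D_n|\leq cn^{-d/2}$. If $d\geq5$ and $\E X^4<\infty$, then
$\|D_n\|_2\leq cn^{-d/4}$.
\end{lemma}

\begin{proof}
Consider a site occupied by $N$ of the $Z_1$ families. Its contribution to $D_n$
is zero if $N\leq1$, and has norm at most $N+1\leq2N(N-1)$ if $N\geq2$. Therefore
\begin{equation}\label{eq:overlap}
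 |D_n|\leq2\sum_{1\leq i\neq i'\leq Z_1}\langle U^i,U^{i'}\rangle,
 \qquad\text{where }\langle U^i,U^{i'}\rangle=\sum_xU^i(x)U^{i'}(x).
\end{equation}
Since $\E X(X-1)=\sigma^2$, we get
$\E|D_n|\leq2\sigma^2\sum_xp_n(x)^2\leq2\sigma^2p_n^*$, which is the first claim.

For the second, put $\Gamma(x,y)=\E[U^1(x)U^1(y)]$. By \eqref{eq:overlap},
Minkowski's inequality given $Z_1$, and the independence of $U^1$ and $U^2$,
\[
 \E|D_n|^2\leq4\,\E[X^4]\,\E\bigl[\langle U^1,U^2\rangle^2\bigr]
 =4\,\E[X^4]\sum_{x,y}\Gamma(x,y)^2.
\]
Sort the ordered pairs of generation-$n$ particles in one family by the
generation $n-\ell$ of their last common ancestor. The expected number of pairs
is $1$ for $\ell=0$, and $\sigma^2$ for each $1\leq\ell<n$. Thus
\[
 \Gamma=T_0+\sigma^2\sum_{\ell=1}^{n-1}T_\ell,\qquad
 T_\ell(x,y)=\sum_zp_{n-\ell}(z)\,p_\ell(x-z)\,p_\ell(y-z).
\]
Each $T_\ell$ is a probability mass function, and
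$T_\ell(x,y)\leq p_\ell^*\,p_n(x)$. So
$\sum_{x,y}T_\ell(x,y)^2\leq p_\ell^*\,p_n^*$, and the triangle inequality yields
\[
 \Bigl(\sum_{x,y}\Gamma(x,y)^2\Bigr)^{1/2}
 \leq c\sum_{\ell=0}^{n-1}(p_\ell^*\,p_n^*)^{1/2}
 \leq cn^{-d/4}\sum_{\ell\geq0}(\ell+1)^{-d/4}.
\]
The last series converges for $d\geq5$.
\end{proof}

\begin{lemma}\label{l2}
The limit $\kappa=(\kappa_1,\dots,\kappa_r)=\lim_n\mu_n$ exists, its coordinates
are positive, and $|\mu_n-\kappa|\leq cn^{1-d/2}$.
\end{lemma}

\begin{proof}
Since $\mu_n-\mu_{n-1}=\E D_n$, existence and the rate follow by summing the
first bound of Lemma~\ref{l1}.

For positivity, note that a site holds exactly $j$ particles if one family puts
$j$ particles there and the others put none. As $\PP(U^i(x)>0)\leq p_n^*$ and
$\sum_x\PP(U^i(x)=j)=\mu_{n-1}(j)$, this gives
\[
 \mu_n(j)\geq a_n\,\mu_{n-1}(j),\qquad a_n=\E\bigl[X(1-p_n^*)^{X-1}\bigr].
\]
Here $a_n>0$ because $p_n^*<1$, and $1\geq a_n\geq1-\sigma^2p_n^*$ by Bernoulli's
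inequality. Since $\sum_np_n^*<\infty$, we have $\prod_na_n>0$, and it is enough
to check that $\mu_j(j)>0$. Now $\PP(X\geq2)>0$, so $Z_j\geq j$ with positive
probability. Given such a tree, there is a positive chance that no particle
moves except for $Z_j-j$ particles of generation $j$, which leaves exactly $j$
at the origin.
\end{proof}

\smallskip\noindent{\bf Cutting at generation $n-k$.}
For $1\leq k\leq n$, define
\[
 V_k=M_k-\mu_kZ_k,\qquad \Sigma_k=\Cov(V_k),\qquad
 S_{n,k}=\sum_{u\in\cZ_{n-k}}V_k^u .
\]
Then $\E V_k=0$ and $|V_k|\leq2Z_k$. In particular, $V_n=S_{n,n}$ and $S_{n,k}$
vanish on $\{Z_n=0\}$. Given $Z_{n-k}$, the vector $S_{n,k}$ is a sum of
$Z_{n-k}$ independent copies of $V_k$, and $\E Z_{n-k}=1$. Hence
\begin{equation}\label{eq:V}
 \Cov(S_{n,k})=\Sigma_k,\qquad \|S_{n,k}\|_2=\|V_k\|_2\leq c\sqrt k,\qquad
 \E|V_k|^3\leq ck^2.
\end{equation}
The next lemma is the heart of both proofs.

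\begin{lemma}\label{l3}
For $1\leq k\leq n$, we have $\E|V_n-S_{n,k}|\leq ck^{1-d/2}$. If $d\geq5$ and
$\E X^4<\infty$, then $\|V_n-S_{n,k}\|_2\leq ck^{1-d/4}$.
\end{lemma}

\begin{proof}
For $\ell\geq2$, put
\[
 \xi_\ell=V_\ell-\sum_{u\in\cZ_1}V_{\ell-1}^u=D_\ell-Z_\ell\,\E D_\ell ,
\]
where the second equality uses $\mu_\ell-\mu_{\ell-1}=\E D_\ell$. Then
$\E\xi_\ell=0$, and
\[
 V_n-S_{n,k}=\sum_{\ell=k+1}^n(S_{n,\ell}-S_{n,\ell-1})
 =\sum_{\ell=k+1}^n\ \sum_{u\in\cZ_{n-\ell}}\xi_\ell^u .
\]
Given $Z_{n-\ell}$, the inner sum consists of $Z_{n-\ell}$ independent centered
copies of $\xi_\ell$. Since $\E Z_{n-\ell}=1$, its $L^1$-norm is at most
$\|\xi_\ell\|_1$ and its $L^2$-norm equals $\|\xi_\ell\|_2$. Therefore
\[
 \|V_n-S_{n,k}\|_s\leq\sum_{\ell>k}\|\xi_\ell\|_s,\qquad s=1,2.
\]
By Lemma~\ref{l1}, $\|\xi_\ell\|_1\leq2\E|D_\ell|\leq c\ell^{-d/2}$. Under the
extra hypotheses, the same lemma gives
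$\|\xi_\ell\|_2\leq c\ell^{-d/4}+c\ell^{1/2}\ell^{-d/2}\leq c\ell^{-d/4}$. Sum
over $\ell>k$.
\end{proof}

In proving the theorems we may assume $n\geq2$. Put
\[
 W_n=M_n-\kappa Z_n=V_n+(\mu_n-\kappa)Z_n .
\]

\begin{proof}[Proof of Theorem~\ref{t1}]
The assertions on the $\kappa_j$ are in Lemma~\ref{l2}. By Lemmas~\ref{l2}
and~\ref{l3}, together with \eqref{eq:cs} and \eqref{eq:V},
\[
 \E|W_n|\leq|\mu_n-\kappa|+\E|V_n-S_{n,k}|+\E|S_{n,k}|
 \leq c\bigl(k^{1-d/2}+\sqrt{k/n}\,\bigr).
\]
Take $k=\lfloor n^{1/(d-1)}\rfloor$. Then
\[
 \E\bigl[\,|W_n|/n\bigm|Z_n>0\bigr]=\frac{\E|W_n|}{nq_n}
 \leq c\,n^{-\frac{d-2}{2(d-1)}}.
\]
This bounds the cost of replacing $(Z_n,M_n)/n$ by $(1,\kappa)Z_n/n$, given
$Z_n>0$. By Theorem~\ref{t3}, replacing the latter by $(1,\kappa)Z$ costs at
most $c\log n/n$, which is of smaller order.
\end{proof}

\subsection{The limiting covariance}

For the rest of this section, assume $d\geq5$ and $\E X^4<\infty$. We pass from
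Lemma~\ref{l3} to normal laws by matching second moments, a standard device;
compare \citet{Gelbrich1990}.

\begin{lemma}\label{l4}
The limit $\Sigma=\lim_k\Sigma_k$ exists, and
$\dw\bigl(\Nor(0,\Sigma_k),\Nor(0,\Sigma)\bigr)\leq ck^{1-d/4}$.
\end{lemma}

\begin{proof}
For $n\geq k$, let $(G',G'')$ be a centered normal vector in $\R^{2r}$ with the
same covariance matrix as $(V_n,S_{n,k})$. By \eqref{eq:V}, its two components
have laws $\Nor(0,\Sigma_n)$ and $\Nor(0,\Sigma_k)$, so
\[
 \dw\bigl(\Nor(0,\Sigma_n),\Nor(0,\Sigma_k)\bigr)\leq\|G'-G''\|_2
 =\|V_n-S_{n,k}\|_2\leq ck^{1-d/4}.
\]
The metric $\dw$ is complete on laws with finite mean
\citep[Chapter~6]{Villani2009}, so the laws $\Nor(0,\Sigma_n)$ converge. A limit
of centered normal laws is centered normal, and its covariance is the limit of
the covariances. Now let $n\to\infty$ in the display.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

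Let $1\leq k\leq n/2$ and $m=n-k$, so that $q_m\leq c/n$. Take
$G_k\sim\Nor(0,\Sigma_k)$ and $G\sim\Nor(0,\Sigma)$ independent of the BRW and
of $Z$. Without conditioning, we go from $W_n$ to $\sqrt{Z_n}\,G$ in four steps:
\begin{align}
 \dw\bigl(W_n,S_{n,k}\bigr)
 &\leq|\mu_n-\kappa|+cn^{-1/2}\|V_n-S_{n,k}\|_2
 \leq cn^{-1/2}k^{1-d/4},\label{s1}\\
 \dw\bigl(S_{n,k},\sqrt{Z_m}\,G_k\bigr)
 &\leq ck^{2/3}\,\E Z_m^{1/3}\leq cn^{-2/3}k^{2/3},\label{s2}\\
 \dw\bigl(\sqrt{Z_m}\,G_k,\sqrt{Z_m}\,G\bigr)
 &\leq\dw(G_k,G)\,\E Z_m^{1/2}\leq cn^{-1/2}k^{1-d/4},\label{s3}\\
 \dw\bigl(\sqrt{Z_m}\,G,\sqrt{Z_n}\,G\bigr)
 &\leq\E|G|\,\E\bigl|\sqrt{Z_n}-\sqrt{Z_m}\bigr|\leq cn^{-1}k^{1/2}.\label{s4}
\end{align}
Line \eqref{s1} uses \eqref{eq:cs}, Lemmas~\ref{l2} and~\ref{l3}, and
$n^{1-d/2}\leq n^{-1/2}k^{1-d/4}$. For \eqref{s2}, condition on $Z_m$ and apply
Lemma~\ref{l5} below with $\E|V_k|^3\leq ck^2$. For \eqref{s3}, condition on
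$Z_m$ and apply Lemma~\ref{l4}. In both of these lines we have also used
H\"older's inequality in the form $\E Z_m^\theta\leq q_m^{1-\theta}$,
$0<\theta<1$. For \eqref{s4}, the difference vanishes if $Z_m=0$, while on
$\{Z_m>0\}$,
\[
 \E\Bigl[\bigl|\sqrt{Z_n}-\sqrt{Z_m}\bigr|\Bigm|Z_m\Bigr]
 \leq\frac{\E[\,|Z_n-Z_m|\mid Z_m]}{\sqrt{Z_m}}\leq\sigma\sqrt k,
\]
because $\E[(Z_n-Z_m)^2\mid Z_m]=k\sigma^2Z_m$.

The last bound in \eqref{s4} is dominated by the one in \eqref{s2}. Both $W_n$
and $\sqrt{Z_n}\,G$ vanish on $\{Z_n=0\}$, so adding the four lines and applying
\eqref{eq:cond} and \eqref{eq:std} gives
\[
 \dw\Bigl(\law\bigl(W_n/\sqrt n\bigm|Z_n>0\bigr),\
 \law\bigl(\sqrt{Z_n/n}\;G\bigm|Z_n>0\bigr)\Bigr)
 \leq c\bigl(k^{1-d/4}+k^{2/3}n^{-1/6}\bigr).
\]
With $k=\lfloor n^{2/(3d-4)}\rfloor\leq n/2$, the right side is at most
$cn^{-(d-4)/(6d-8)}$.

Finally, couple $\law(Z_n/n\mid Z_n>0)$ and $\law(Z)$ optimally, independently of
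$G$. The inequality $|\sqrt a-\sqrt b|\leq|a-b|^{1/2}$, Jensen's inequality and
Theorem~\ref{t3} show that
\[
 \dw\Bigl(\law\bigl(\sqrt{Z_n/n}\;G\bigm|Z_n>0\bigr),\
 \law\bigl(\sqrt Z\,G\bigr)\Bigr)\leq c\sqrt{\frac{\log n}{n}},
\]
which is of smaller order. Since $\sqrt Z\,G\sim\SL_r(\widetilde\Sigma)$ with
$\widetilde\Sigma=\sigma^2\Sigma/2$, the proof is complete.\qed

\section{A CLT with Wasserstein error}\label{sec:clt}

The following bound allows a singular covariance matrix.
\citet[Section~3]{PRR2020} derive it by Stein's method; for completeness we give
the classical replacement argument of \citet{Lindeberg1922}. Here $C_r$ denotes
a constant depending only on $r$.

\begin{lemma}\label{l5}
Let $\eta_1,\eta_2,\dots$ be i.i.d.\ centered random vectors in $\R^r$ with
$\beta=\E|\eta_1|^3<\infty$, and let $G$ be centered normal with the same
covariance matrix. For every integer $N\geq0$,
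\[
 \dw\bigl(\eta_1+\dots+\eta_N,\ \sqrt N\,G\bigr)\leq C_r(N\beta)^{1/3}.
\]
\end{lemma}

\begin{proof}
We may assume $N\beta>0$. Let $h$ be $1$-Lipschitz, let $\varphi$ be the standard
normal density on $\R^r$, and for $t>0$ put $h_t(x)=\int h(x+ty)\varphi(y)\,dy$.
Then $|h_t-h|\leq t\sqrt r$. For any partial derivative $\partial$ of order
three, $\int\partial\varphi=0$, and so
\[
 |\partial h_t(x)|=t^{-3}\Bigl|\int\bigl(h(x+ty)-h(x)\bigr)
 \partial\varphi(y)\,dy\Bigr|\leq C_rt^{-2}.
\]
In $\E h_t(\eta_1+\dots+\eta_N)$, replace the $\eta_i$ one at a time by
independent copies of $G$. At each replacement, expand $h_t$ to second order
about the sum of the other $N-1$ terms. The first two moments of $\eta_i$ and $G$
agree, so the expectation changes by at most $C_rt^{-2}(\beta+\E|G|^3)$. Moreover,
$\E|G|^3\leq C_r(\E|G|^2)^{3/2}\leq C_r\beta$. The distance is therefore at most
$C_r(t+N\beta t^{-2})$, and we choose $t=(N\beta)^{1/3}$.
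\end{proof}

\end{document}
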